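# Classical Liouville Action on Riemann Orbisurfaces with Irregular Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classical Liouville theory on a compact Riemann surface of any genus with conical points, cusps, and irregular singular points of arbitrary integer or half-integer rank. Near an irregular point the Liouville field blows up along infinitely many curves. We define a finite classical action $S$ for such fields, together with a modified action $\mathscr S=S-\pi\sum_j\log\mathsf H_j$ that is independent of local coordinates at the singular points. We prove that (i) $S$ generates all accessory parameters, including those conjugate to the irregular times; (ii) $-S$ is a Kähler potential for a positive definite Weil–Petersson metric; and (iii) $-\mathscr S$ is a potential for this metric minus Takhtajan–Zograf forms, with a new form for each irregular point. For hyperbolic orbifolds these statements reduce to the variational formulas of Taghavi, Naseh and Allameh. As an application, Penner's symplectic form on the Teichmüller space of crowned hyperbolic surfaces, or of ideal polygons, is Kähler.

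## 1. Introduction

The classical Liouville action connects two-dimensional conformal field theory with the complex geometry of moduli spaces. Zograf and Takhtajan proved that its first derivatives are the accessory parameters of uniformization, as Polyakov had predicted, and that its mixed second derivatives give the Weil–Petersson (WP) metric [2, 3]. Park, Takhtajan and Teo treated punctured surfaces of higher genus and found potentials for the Takhtajan–Zograf (TZ) metrics [4].

Taghavi, Naseh and Allameh [1] added orbifold points of orders $m_j$. On the generalized Schottky space of genus $g>1$ they constructed a function $\mathscr S_{\boldsymbol m}$ with

$$\partial\mathscr S_{\boldsymbol m}=2\mathscr Q,\qquad \bar\partial\partial\mathscr S_{\boldsymbol m}=-2i\Big(\omega_{\rm WP}-\tfrac{4\pi^2}{3}\omega^{\rm cusp}_{\rm TZ}-\tfrac\pi2\sum_j\big(m_j-\tfrac1{m_j}\big)\omega^{\rm ell}_{{\rm TZ},j}\Big).\tag{1.1}$$

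Here $\mathscr Q$ is the projection of the energy-momentum tensor $T$ to the cotangent space. The combination on the right is the one in the local index theorem [5].

In all these results $T$ has at most double poles. Poles of higher order correspond to irregular vertex operators [10], and they bring new moduli, the irregular times. This paper extends (1.1) to any number of poles of any order, in every genus.

There are two obstacles. First, no smooth hyperbolic metric has such a tensor $T$. The field $e^{-\varphi/2}$ oscillates, and the Lagrangian has non-integrable singularities along infinitely many curves running into each irregular point. Second, the maximum principle no longer controls deformations. We deal with the first by reading the Lagrangian as a distribution and averaging over the oscillation. We deal with the second by noting that $e^{-\varphi}$ remains smooth and nonnegative, so the Petersson product of quadratic differentials remains positive.

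### Related Works

- The action has been studied for arbitrary cone angles in [6, 7], and its holographic meaning for orbifolds was established in [8]. See [9] for a recent survey. These works concern regular singularities.
- Liouville fields that blow up along closed curves were introduced by Takhtajan [12]. The condition we impose at irregular points, and the resulting oscillation, appear in Gaiotto and Teschner [11, App. A.2]. We know of no earlier action or Kähler potential theorem for these irregular solutions.
- The relation between accessory parameters of confluent Heun equations and classical irregular conformal blocks is studied in [14, 15]. That is a holomorphic problem with prescribed monodromy or period data. Ours is its real counterpart.
- Proposition 3.2 adapts Faltings' transversality theorem for real projective structures [13]. The monodromy data are those of Allegretti and Bridgeland [16], and the construction in Section 2.4 is due to Gupta and Mj [17].
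- The vector field in Lemma 3.1 is the Siu–Schumacher horizontal lift [19]. Differentiating the action in a cone angle goes back to [20]. The proof of Theorem 3 is a cup product computation in the manner of Goldman [23].

### Structure of the Paper

Section 2 describes the solutions. Section 3 develops their deformation theory and defines the WP and TZ forms. Section 4 defines the action. Section 5 contains the main results, Theorems 1 and 2, and their application to crowned surfaces, Theorem 3. Section 6 lists what remains open. The local asymptotics are derived in Appendix A.

## 2. Liouville Equation and Real Projective Connections

### 2.1 Singular Points and Schottky Coordinates

Let $X=\Omega/\Sigma$ be a compact Riemann surface of genus $g$, and let $w$ be the coordinate on $\Omega$. For $g\ge2$, $\Sigma$ is a marked normalized Schottky group. For $g=1$ it is generated by $w\mapsto\Lambda w$ with $0<|\Lambda|<1$. For $g=0$ it is trivial, and tensors are read in the chart $1/w$ at infinity. We write $\iint$ for integration over $X$ against Lebesgue measure in $w$.

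Fix distinct points $p_1,\dots,p_n$, $n\ge1$, with representatives $w_j\in\Omega\cap\mathbb C$. Let $X^\circ$ be their complement and $\Omega^\circ$ its preimage. Near $w_j$ we put $z=w-w_j$ and usually drop the index $j$. Each point is of one of two kinds.

- A *tame* point carries $\beta\in[0,1)$ and $h=1-\beta^2$. An orbifold point of order $m$ has $\beta=1/m$, and a cusp has $\beta=0$. We set $k=1$.
- An *irregular* point carries a rank $r\in\frac12\mathbb Z_{>0}$, a real number $\ell$ that is zero unless $r\in\mathbb Z$, and a polar part
$$\xi=\sum_{0<a\le r}t_az^{-a},\qquad t_r\ne0.$$
The index $a$ always lies in $r+\mathbb Z$. We set $k=\lceil r\rceil+1$.

We call $h_j,\ell_j$ the *exponents* and $t_{j,a}$ the *times*. Put $D=\sum k_jp_j$ and assume $2g-2+\deg D>0$. Let $\mathfrak S$ be the complex manifold of all $b=(\Sigma,w_j,t_{j,a})$. Without irregular points, identifying different representatives $w_j$ gives the generalized Schottky space of [1].

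A meromorphic quadratic differential $T$ for $\Sigma$, holomorphic on $\Omega^\circ$, has *type* $(b,h,\ell)$ if $T=h/(2z^2)+O(1/z)$ at tame points and if, as formal series at irregular points,

$$T=-\tfrac12\hat\zeta'^{\,2}+\operatorname{Sch}(\hat\zeta),\qquad \hat\zeta=\xi+i\ell\log z+\sum_{a>0}\frac{c_a}{a}z^a.\tag{2.1}$$

The coefficients of $\hat\zeta'$ are determined triangularly by those of $T$, so the type prescribes $T$ modulo $O(z^{-k})$. Since $H^1(X,K^2(D))=0$, the differentials of a given type form an affine space over

$$\mathcal H=H^0(X,K^2(D)),\qquad d=\dim\mathcal H=3g-3+\deg D.$$

This space depends holomorphically on $b$ and on the exponents, which may be complex for this purpose. The numbers $c_a$ with $0<a\le r$ are the *irregular accessory parameters*.

### 2.2 Solutions and the Energy-Momentum Tensor

With $\varphi=-2\log|u|$, the Liouville equation $\varphi_{w\bar w}=\frac12e^\varphi$ and the energy-momentum tensor become

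$$|u_w|^2-uu_{w\bar w}=\tfrac14,\qquad T=\varphi_{ww}-\tfrac12\varphi_w^2=-2u_{ww}/u.\tag{2.2}$$

The first equation makes sense where the real function $u$ vanishes, and it shows that $du\neq0$ there. Its $w$-derivative is $u_{ww}u_{\bar w}=uu_{ww\bar w}$. Hence $u_{ww}$ vanishes with $u$, and $T$ is holomorphic across the zero curves.

It follows that $u$ is locally a Hermitian form in the solutions of $y''+\frac12Ty=0$. By (2.2) this form is indefinite, and $u=\operatorname{Im}f/|f'|$ with $\operatorname{Sch}(f)=T$. The developing map $f$ is unique up to $\mathrm{PSL}(2,\mathbb R)$.

**Definition 2.1.** A *solution* of type $(b,h,\ell)$ is a real-analytic function $u:\Omega^\circ\to\mathbb R$ satisfying (2.2) and $u\circ\sigma=|\sigma'|u$ for $\sigma\in\Sigma$, such that $T$ has type $(b,h,\ell)$ and $u$ is bounded near the irregular points.

The hyperbolic metric of an orbifold is an example, which we call the *Fuchsian solution*. The next lemma is proved in Appendix A.

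**Lemma 2.2.** Let $u$ be a solution.

(i) At a tame point there are a local coordinate $x=z+O(z^2)$ and a real number $\lambda$ such that
$$u=\pm\Big|\frac{x}{x'}\Big|\,\frac1\beta\sinh\Big(\frac\beta2\big(\lambda-\log|x|^2\big)\Big),\tag{2.3}$$
with the limit understood if $\beta=0$.

(ii) A punctured neighborhood of an irregular point is covered by $2r$ sectors. On each there is a holomorphic function $\zeta$ with
$$u=\frac{\sin\theta}{|\zeta'|},\qquad\theta=\operatorname{Im}\zeta,\qquad\zeta\sim\hat\zeta+i\vartheta.\tag{2.4}$$
The real constant $\vartheta$ is the same in all sectors and is unique modulo $2\pi$. If $r\notin\mathbb Z$, it lies in $\frac\pi2+\pi\mathbb Z$.

(iii) In a real-analytic family of solutions these data are real-analytic. The expansions are locally uniform in the parameters and may be differentiated in $z$ and in the parameters.

We regard the choice of $\vartheta\in\mathbb R$ as part of a solution. At an irregular point we set $\lambda=\frac1r\log|t_r|^2$. For the Fuchsian solution, $e^{\lambda_j}$ is the metric $\mathsf h_j^{m_j}$ of [1], or $\mathsf h_j$ at a cusp.

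Let $\mathfrak R$ be the space of solutions with fixed exponents. Its topology is convergence of $b$, of $\vartheta$, and of $u$ with all derivatives on compact sets.

### 2.3 Integration Across the Zero Curves

We read $u^{-p}$ as the distribution $\operatorname{Re}(u+i0)^{-p}$, the Hadamard finite part. This convention respects multiplication by smooth functions and differentiation, also in parameters and also for $\log|u|$. Thus pointwise identities among sums of smooth multiples of $u^{-p}$ and $\log|u|$ hold as identities of distributions. In particular, integration by parts produces no terms on the zero curves.

Fix a smooth function $\chi$ on $(0,\infty)$, equal to $0$ near $0$ and to $1$ near $\infty$, with $\int\log s\,d\chi(s)=0$. Let $\chi_\epsilon$ equal $\chi(|z|/\epsilon)$ near each $p_j$ and $1$ elsewhere.

Call a function $A$ on a sector a *symbol* if $|\partial^\alpha A|\le C_\alpha|z|^{-M-|\alpha|}$ for some $M$ and all $\alpha$. Write $\langle F\rangle$ for the mean of a periodic distribution $F$.

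**Lemma 2.3.** Let $A_\epsilon$ be a bounded family of symbols, supported in a closed subsector and in $C^{-1}\epsilon\le|z|\le C\epsilon$. Then $\iint A_\epsilon\,(F(\theta)-\langle F\rangle)=O(\epsilon^N)$ for every $N$, locally uniformly in parameters.

*Proof.* For every large $p$, $F-\langle F\rangle=G^{(p)}$ with $G$ continuous and periodic. On functions of $\theta$, differentiation is the operator $(2i/\zeta')\partial_z$. Integrate by parts $p$ times. Each step gains a factor $O(\epsilon^r)$. ∎

By a partition of unity in $\arg z$, we may therefore replace periodic functions of $\theta$ by their means in any integral containing a derivative of $\chi_\epsilon$. By summing over dyadic annuli, the oscillating part of an integral against $\chi_\epsilon$ itself converges. Since $\cot\theta$ and $\csc^2\theta$ are derivatives of periodic distributions,

$$\langle\cot\rangle=0,\qquad\langle\csc^2\rangle=0,\qquad\langle\cot^2\rangle=-1.\tag{2.5}$$

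Up to $o(1)$, each regularized integral below is a finite combination of $1$, $\log\epsilon$, $\log|\log\epsilon|$, $\epsilon^{-p}$ and $\epsilon^{-p}\log\epsilon$ with $p>0$. Its *finite part*, f.p., is the coefficient of $1$. If its derivative in a parameter has such an expansion locally uniformly, then f.p. commutes with that derivative, as one sees by integrating in the parameter.

Finally, $\iint(\chi_\epsilon)_{\bar w}\,G=\pi\int\overline{(zG)}^{\,\epsilon s}\,d\chi(s)$, where $\overline{(\,\cdot\,)}^{\,\epsilon s}$ is the average over $|z|=\epsilon s$. Hence

$$\text{f.p.}\iint(\chi_\epsilon)_{\bar w}\,G=\pi\,[\,z\langle G\rangle\,]_0,\tag{2.6}$$

where $[\,\cdot\,]_0$ is the term free of $z$, $\bar z$ and $\log|z|$. At tame points $\langle G\rangle$ means $G$.

### 2.4 Crowned Surfaces

A *crowned surface* is a hyperbolic surface of finite area, possibly with cusps and cone points of angle less than $2\pi$, bounded by cycles of bi-infinite geodesics. Each cycle is a *crown*. Consecutive geodesics in it are asymptotic and bound a *spike*. Ideal polygons are the simplest examples.

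**Proposition 2.4.** Every crowned surface extends to a solution, with an irregular point of rank $r$ for each crown with $2r$ spikes. These *crowned solutions* form an open subset of $\mathfrak R$.

*Proof.* We use the infinite grafting of [17]. For each boundary geodesic $\gamma_\nu$, normalize the developing map $f_\nu$ so that $\gamma_\nu$ is the positive imaginary axis and the surface lies to its right. Put $\tilde\zeta_\nu=\log f_\nu$. Attach the half-plane $\operatorname{Im}\tilde\zeta_\nu\ge\pi/2$, with developing map $e^{\tilde\zeta_\nu}$. The monodromy stays real, and $u$ extends as $\sin(\operatorname{Im}\tilde\zeta_\nu)/|\tilde\zeta_\nu'|$.

In a spike, $f_{\nu+1}=-B'/(f_\nu-B)$ with $B,B'>0$. Thus
$$\tilde\zeta_{\nu+1}=i\pi+\log B'-\tilde\zeta_\nu+O(e^{-\tilde\zeta_\nu}),\qquad\operatorname{Re}\tilde\zeta_\nu\to+\infty.$$
Without the error terms, these rules glue $2r$ flat half-planes into a punctured neighborhood of a pole of order $2r+2$ of the differential $d\tilde\zeta^2$ [22]. The period of $d\tilde\zeta$ is real when $r\in\mathbb Z$.

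Cut off the error terms across strips of fixed width around the spikes. This gives a diffeomorphism from the flat model to our end, whose Beltrami coefficient is smooth and vanishes to infinite order at the puncture. So the end is a punctured disc, and the diffeomorphism extends smoothly with a holomorphic Taylor series. Hence the functions $\tilde\zeta_\nu'^{\,2}$ have a common Laurent expansion, which gives (2.1) with $\ell$ real. Clearly $u$ is bounded.

For a nearby solution, the functions $\tilde\zeta_\nu$ are close to the given ones on compact sets and have uniform asymptotics at the poles, by Appendix A. So they still define half-planes. These remain disjoint because $B,B'>0$ is an open condition. On their complement $u>0$, by continuity and Lemma 2.2. The complement is therefore a crowned surface. ∎

The proof shows that $2\pi\ell$ is, up to sign, the alternating sum of the side lengths of the crown, truncated by horocycles.

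## 3. Geometry of the Schottky Space with Irregular Points

### 3.1 The Cotangent Space

Let $\delta$ be a $(1,0)$-vector on $\mathfrak S$. Choose a smooth vector field $V$ on $\Omega$ with $V\circ\sigma-\sigma'V=\delta\sigma$ and $V=\delta w_j$ near $w_j$. At an irregular point put $Z=\delta\xi/\xi'$, where $\delta\xi=\sum\delta t_a\,z^{-a}$. This function is holomorphic and vanishes at $z=0$. For $q\in\mathcal H$ define

$$(q,\delta)=\iint qV_{\bar w}+\pi\sum_{\rm irr}\operatorname{Res}(qZ).\tag{3.1}$$

This is the Serre pairing of $q$ with the Kodaira–Spencer class of $\delta$ in $H^1(X,T_X(-D))$.

The map $(\delta w_j,\delta t_{j,a})\mapsto\delta w_j-Z \bmod z^k$ is a triangular isomorphism, and the variations of $\Sigma$ map isomorphically to $H^1(X,T_X)$. So (3.1) identifies $\mathcal H$ with $T^*_b\mathfrak S$ when $g\ge2$. For $g\le1$, the only vectors annihilated by $\mathcal H$ come from Möbius transformations commuting with $\Sigma$.

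The accessory parameters of a solution are collected in the $(1,0)$-form

$$\mathsf R(\delta)=\iint TV_{\bar w}-\pi\sum_{\rm irr}\sum_{0<a\le r}c_a\,\delta t_a.\tag{3.2}$$

By Stokes' theorem, neither (3.1) nor (3.2) depends on the choice of $V$.

### 3.2 Variational Formulas

A first-order variation of a solution is *admissible* if it fixes the exponents and satisfies (2.2), the transformation law, and the normal forms (2.3), (2.4) to first order. Derivatives of families of solutions with fixed exponents are admissible.

**Lemma 3.1.** Let $\delta$ be a complex linear combination of admissible variations whose conjugate $\bar\delta$ annihilates the holomorphic coordinates of $b$. Then $q_\delta=\bar\delta T$ lies in $\mathcal H$, and $\mu=-2u^2\,\overline{q_\delta}$ satisfies
$$\iint q\,\mu=(q,\delta)\qquad\text{for all }q\in\mathcal H.\tag{3.3}$$

*Proof.* The variation $\bar\delta$ fixes the type, so $q_\delta\in\mathcal H$. For $q\in\mathcal H$, the function $|q|^2u^2$ is $O(|z|^{-1})$ at irregular points and $O(|z|^{-2\beta}\log^2|z|)$ at tame points. So the integral converges absolutely.

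With $\delta$ taken at fixed $w$, set
$$v=-2u^2(\delta\varphi)_{\bar w}=4(u\,\delta u_{\bar w}-u_{\bar w}\,\delta u).$$
This is smooth across the zero curves. From $u_{\bar w\bar w}=-\frac12\bar Tu$ we get $v_{\bar w}=\mu$. Applying $\partial_{\bar w}\delta$ to $\varphi\circ\sigma+\log|\sigma'|^2=\varphi$ gives $v\circ\sigma-\sigma'v=\delta\sigma$. Thus $v-V$ is a vector field on $X^\circ$.

In the following local formulas $\delta$ is taken at fixed $z$. By the Liouville equation, this change accounts for a summand $\delta w_j$ in $v$.

At a tame point, (2.3) gives $\delta\varphi=A\varphi_w+A'+\overline{B\varphi_w+B'}$, where
$$A=\frac{\delta x-x\,\delta\lambda}{x'}=-z\,\delta\lambda+O(z^2),\qquad B=\frac{\bar\delta x}{x'}=O(z^2).$$
Hence $v=\delta w_j-A-2u^2\,\overline{(B\varphi_w+B')_w}$. The last factor is a bounded radial function plus $O(|z|)$, and $u^2$ is a radial function times $1+O(|z|)$. Therefore
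$$v=\delta w_j+z\,\delta\lambda+R(|z|)+o(|z|),\qquad R(|z|)\to0.\tag{3.4}$$

At an irregular point, $\varphi=\log|\zeta'|^2-2\log|\sin\theta|$. With $\kappa=\bar\delta\zeta$, differentiation gives
$$v=\delta w_j-\frac{\delta\zeta-\bar\kappa}{\zeta'}+\frac{i\,\overline{\kappa'}\sin2\theta-2\,\overline{(\kappa'/\zeta')'}\,\sin^2\theta}{|\zeta'|^2}.\tag{3.5}$$
Here $\kappa=O(1)$, $\kappa'=O(|z|^{-1/2})$ and $\delta\zeta=\delta\xi+O(1)$. Therefore
$$v=\delta w_j-Z+O(|z|^{r+1}).\tag{3.6}$$

Finally,
$$\iint q(\mu-V_{\bar w})=-\lim_{\epsilon\to0}\iint(\chi_\epsilon)_{\bar w}\,q\,(v-V)=\pi\sum_{\rm irr}\operatorname{Res}(qZ),$$
by (3.4), (3.6) and the inequality $r+1>k-1$. ∎

**Proposition 3.2.** Each solution extends to a locally unique real-analytic family parametrized by all nearby types $(b,h,\ell)$. In particular, $\mathfrak R\to\mathfrak S$ is a local homeomorphism.

*Proof.* To a pair $(T,f)$ assign its *monodromy data*. These are the monodromies of $f$ along $2g+n-1$ free generators of $\pi_1(X^\circ)$, and $2r$ consecutive asymptotic values of $f$ at each irregular point. They depend holomorphically on $(b,T,f)$. By Appendix A, $u=\operatorname{Im}f/|f'|$ is single-valued and bounded at the irregular points exactly when these data lie in
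$$\mathrm{PSL}(2,\mathbb R)^{2g+n-1}\times(\mathbb{RP}^1)^{\sum2r_j}.$$
This imposes $N=6g-3+3n+\sum2r_j$ real equations.

Take $b$ and the real parts of the exponents as parameters. The unknowns are a point of the affine space over $\mathcal H$, the imaginary parts of the exponents, and $f$ modulo $\mathrm{PSL}(2,\mathbb R)$. If $e$ counts the tame points and the points of integer rank, there are $2d+e+3=N$ real unknowns. It remains to show that the linearized system is injective.

A vector in its kernel is an admissible variation $\delta=\bar\delta$ with $b$ fixed, by Appendix A.3. Taking $q=q_\delta$ in (3.3) gives $\iint|q_\delta|^2u^2=0$, so $q_\delta=0$. Then $v$ is holomorphic. By (3.4) and (3.6) it is a section of $T_X(-D)$, which has negative degree. So $v=0$, and the real function $\delta\varphi$ is locally constant off the zero curves. The linearized Liouville equation forces $\delta\varphi=0$. Hence the variation of $f$ is real, and the vector is zero.

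The analytic implicit function theorem now applies. The exponents of the resulting solutions are real, again by Appendix A.3. ∎

We give $\mathfrak R$ the complex structure pulled back from $\mathfrak S$. The Fuchsian solutions, when they exist, form one sheet of it.

### 3.3 Weil–Petersson and Takhtajan–Zograf Forms

Let $\mu,\mu_*$ correspond to $(1,0)$-vectors $\delta,\delta_*$ as in Lemma 3.1. Define
$$\langle\delta,\delta_*\rangle_{\rm WP}=\iint\mu\,\bar\mu_*\,e^\varphi=4\iint\overline{q_\delta}\;q_{\delta_*}u^2.$$
By (3.3), this form is dual, through the pairing (3.1), to the Petersson product $\iint q\,\bar q_*u^2$ on $\mathcal H$. It is therefore positive definite, modulo Möbius transformations if $g\le1$. To a Hermitian form we associate the $(1,1)$-form with $\omega(\delta,\bar\delta_*)=\frac i2\langle\delta,\delta_*\rangle$.

For each singular point consider the vector field that rescales its singular data:
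$$\mathcal E_j=h\,\partial_h\quad\text{(tame)},\qquad\mathcal E_j=\tfrac12\Big(\ell\,\partial_\ell+\sum_a(t_a\partial_{t_a}+\bar t_a\partial_{\bar t_a})\Big)\quad\text{(irregular)}.$$
By Proposition 3.2, the function $E_j=\mathcal E_j\varphi$ is defined. It satisfies $(E_j)_{w\bar w}=\frac12e^\varphi E_j$. We define the *TZ form* $\omega_j$ by
$$\langle\delta,\delta_*\rangle_j=\lim_{\epsilon\to0}\iint\chi_\epsilon\,E_j\,\mu\,\bar\mu_*\,e^\varphi.\tag{3.7}$$
The integrand equals $-4\chi_\epsilon\,\overline{q_\delta}\,q_{\delta_*}\,\mathcal E_j(u^2)$, which is smooth. At irregular points the mean of $\mathcal E_j(u^2)$ is $O(|z|^{2r+2})$. So the limit exists locally uniformly, by Lemma 2.3.

**Remark 3.3.** For the Fuchsian solution, (2.3) shows that $E_j$ is bounded away from $p_j$. At $p_j$ it equals $-mh\log|z|+O(1)$ for an orbifold point, and $\frac1{12}(\lambda-\log|x|^2)^2+O(1)$ for a cusp. Bounded solutions of the linearized equation vanish by the maximum principle. Hence $E_j$ is $\frac\pi2mh$ times the Green's function used in [1], or $\frac{4\pi^2}3$ times the Eisenstein series at $s=2$. Thus
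$$\omega_j=\tfrac\pi2m_jh_j\,\omega^{\rm ell}_{{\rm TZ},j}\qquad\text{or}\qquad\omega_j=\tfrac{4\pi^2}3\,\omega^{\rm cusp}_{{\rm TZ},j}.$$
At an irregular point the corresponding behavior is $E_j=1+o(1)-(\theta+O(1))\cot\theta$.

**Lemma 3.4.** For coordinate vector fields $\delta,\delta_*$, we have $\bar\delta_*\,\mathsf R(\delta)=-\frac12\langle\delta,\delta_*\rangle_{\rm WP}$.

*Proof.* Write $q=q_{\delta_*}$. Stokes' theorem turns $\iint TV_{\bar w}$ into finitely many contour integrals of $T$ against the fields $\delta\sigma/\sigma'$ and $\delta w_j$. These fields are holomorphic in $w$ and $b$, and the contours can be kept fixed. So $\bar\delta_*\iint TV_{\bar w}=\iint qV_{\bar w}$.

By (2.1), $q=-\hat\zeta'\sum_a(\bar\delta_*c_a)z^{a-1}+O(1/z)$. Hence $\operatorname{Res}(qZ)=-\sum_a\bar\delta_*c_a\,\delta t_a$. Together these give $\bar\delta_*\mathsf R(\delta)=(q,\delta)=\iint q\mu$. Now substitute $q=-\frac12e^\varphi\bar\mu_*$. ∎

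## 4. Classical Liouville Action

Let $e^\psi|dw|^2$ be the hyperbolic metric of the compact surface $X$ if $g\ge2$, the metric $|dw/w|^2$ if $g=1$, and the round metric if $g=0$. Put $T_\psi=\psi_{ww}-\frac12\psi_w^2$. There is a real function $S_X$ of $\Sigma$ with
$$\partial S_X(\delta)=2\iint T_\psi V_{\bar w}.\tag{4.1}$$
For $g\ge2$ this is the theorem of Zograf and Takhtajan [3, Theorem 1], with $S_X$ their classical action. For $g=0$ take $S_X=0$. For $g=1$ take $S_X=-2\pi\log|\Lambda|$; then (4.1) follows from $T_\psi=1/(2w^2)$.

Given a solution, put $\rho=\varphi-\psi$ and
$$L=|\rho_w|^2-2\psi_{w\bar w}\,\rho+e^\varphi,\qquad I=S_X+\text{f.p.}\iint\chi_\epsilon L.$$
Up to integrable terms, $L$ equals $(1-\beta)^2|z|^{-2}$ at a cone point and $|z|^{-2}(1+2/\log|z|)$ at a cusp. At an irregular point, (2.4) and (2.5) give
$$\varphi_w=\frac{\zeta''}{\zeta'}+i\zeta'\cot\theta,\qquad\langle L\rangle=\Big|\frac{\zeta''}{\zeta'}\Big|^2-|\zeta'|^2+O(|z|^{-1}).\tag{4.2}$$
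So the finite part exists.

**Definition 4.1.** The *classical Liouville action* is
$$S=I+2\pi\sum_{\rm tame}\beta(1-\beta)\lambda-2\pi\sum_{\rm irr}\Big(r(1+r)\lambda+\operatorname{Re}\sum_{0<a\le r}t_ac_a+2\ell\vartheta\Big).$$
The *modified action* is $\mathscr S=S-\pi\sum_j\log\mathsf H_j$, where
$$\log\mathsf H_j=\begin{cases}(1-\beta^2)\lambda&\text{at a tame point},\\ (1-r^2)\lambda-2\operatorname{Re}\sum_at_ac_a-2\ell\vartheta&\text{at an irregular point}.\end{cases}$$

For Fuchsian solutions, the tame terms of $S$ are, up to constants, the finite parts of the contour integrals around the conical points in [1]. By Stokes' theorem, $S$ and $\mathscr S$ then agree with $S_{\boldsymbol m}$ and $\mathscr S_{\boldsymbol m}$ up to an additive constant.

**Lemma 4.2.** The value of $\mathscr S$ is unchanged if any holomorphic local coordinate at $p_j$ is used in place of $z$. In particular, $\mathscr S$ does not depend on the representatives $w_j$.

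*Proof.* By definition,
$$\mathscr S=I-\pi\sum_{\rm tame}(1-\beta)^2\lambda-\pi\sum_{\rm irr}\big((1+r)^2\lambda+2\ell\vartheta\big).$$
Local coordinates form a connected set, so it suffices to consider an infinitesimal change $\dot z=\gamma(z)z$. The density $L$ and the function $\theta$ stay fixed, while $\chi_\epsilon$ changes by $2\operatorname{Re}(\bar\gamma\bar z\,\partial_{\bar z}\chi_\epsilon)$. By (2.6), $\dot I=2\pi\operatorname{Re}[\bar\gamma|z|^2\langle L\rangle]_0$. At both kinds of point, $\dot\lambda=2\operatorname{Re}\gamma(0)$.

At a tame point this gives $\dot I=\pi(1-\beta)^2\dot\lambda$. At an irregular point (4.2) gives
$$\dot I=\pi(1+r)^2\dot\lambda-2\pi\ell\operatorname{Im}\operatorname{Res}(\gamma\hat\zeta').$$
The expansion of $\zeta$ changes by $-\gamma z\hat\zeta'$, so $\dot\vartheta=-\operatorname{Im}\operatorname{Res}(\gamma\hat\zeta')$. In both cases $\dot{\mathscr S}=0$. ∎

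## 5. Potentials for Weil–Petersson and Takhtajan–Zograf Forms

### 5.1 First and Second Variations

Let $\mathscr Q(\delta)=\text{f.p.}\iint\chi_\epsilon T\mu$ be the projection of $T$ to the cotangent space. Put $\mathsf t=\sum_{j,a}t_{j,a}\,\partial/\partial t_{j,a}$.

**Theorem 1.** The functions $S$ and $\mathscr S$ are real-analytic on $\mathfrak R$, and the following hold.

(i) $\partial S=2\mathsf R$. In particular,
$$\frac{\partial S}{\partial w_j}=-2\pi\operatorname{Res}_{w_j}T,\qquad\frac{\partial S}{\partial t_{j,a}}=-2\pi\,c_{j,a}.$$

(ii) $\partial\mathscr S=2\mathscr Q+\frac12\langle\,\cdot\,,\mathsf t\rangle_{\rm WP}$.

*Proof.* (i) We prove a more general formula. Consider a real-analytic path of solutions with parameter $s$ along which the exponents may also vary, each $\beta_j$ being either constant or positive. We claim that
$$\dot S=4\operatorname{Re}\mathsf R(\dot b)+\sum_{\beta>0}\Big(\pi\lambda\dot h+4\pi(1-\beta)\frac{\dot\beta}\beta\Big)-4\pi\sum_{\rm irr}\vartheta\,\dot\ell.\tag{5.1}$$

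*The bulk term.* Let $V$ correspond to $\dot b$, and put $M=V_{\bar w}$ and $\mathcal D=\partial_s+V\partial_w+\bar V\partial_{\bar w}$. For small $\epsilon$ we have $\mathcal D\chi_\epsilon=0$, and $\chi_\epsilon=1$ on the support of $M$. Hence
$$\frac d{ds}\iint\chi_\epsilon L=\iint\chi_\epsilon\,\mathcal LL,\qquad\mathcal L=\mathcal D+2\operatorname{Re}V_w.$$
Set $\eta=\mathcal D\varphi+2\operatorname{Re}V_w$ and $\eta_0=\mathcal D\psi+2\operatorname{Re}V_w$. Both are $\Sigma$-invariant, and $\mathcal D\rho=\eta-\eta_0$. Using $[\mathcal D,\partial_w]=-V_w\partial_w-\bar M\partial_{\bar w}$, one finds
$$\begin{aligned}\mathcal L|\rho_w|^2&=2\operatorname{Re}\big(\rho_w(\eta-\eta_0)_{\bar w}-M\rho_w^2\big),\\ \mathcal L\psi_{w\bar w}&=(\eta_0)_{w\bar w}-2\operatorname{Re}(M_w+\psi_wM)_w,\\ \mathcal Le^\varphi&=\eta e^\varphi.\end{aligned}$$

After integration by parts, the terms containing $M$ give
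$$4\operatorname{Re}\iint M\big(\rho_{ww}-\psi_w\rho_w-\tfrac12\rho_w^2\big)=4\operatorname{Re}\iint M(T-T_\psi).$$
Next, $-2\iint\chi_\epsilon\rho(\eta_0)_{w\bar w}=2\operatorname{Re}\iint\chi_\epsilon\rho_w(\eta_0)_{\bar w}+O(\epsilon\log\epsilon)$. Integrating by parts once more, the remaining terms add up to
$$\iint\chi_\epsilon\,\eta\,(e^\varphi-2\varphi_{w\bar w})+2\iint\psi_{w\bar w}\,\eta_0-2\operatorname{Re}\iint(\chi_\epsilon)_{\bar w}\,\rho_w\eta+o(1).$$

The first integral vanishes by the Liouville equation. The second is proportional to the constant curvature of $e^\psi$ times the variation of its area, so it vanishes by Gauss–Bonnet. In the third we may replace $\rho_w$ by $\varphi_w$, because $\langle\eta\rangle=O(\log|z|)$. With (4.1) and (2.6), we obtain
$$\dot I=4\operatorname{Re}\iint TM-2\pi\sum_j\operatorname{Re}\,[\,z\langle\varphi_w\eta\rangle\,]_0.\tag{5.2}$$
Near $p_j$, the function $\eta$ is $\dot\varphi$ at fixed $z$. All expansions are locally uniform in $s$.

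*Tame points.* At a cusp, $z\varphi_w$ is bounded and $\eta\to0$, so there is no contribution. For $\beta>0$, (2.3) gives
$$\varphi=(\beta-1)\log|z|^2+\log4\beta^2-\beta\lambda+O(|z|^c)$$
for some $c>0$. The contribution to (5.2) is $2\pi(1-\beta)\frac d{ds}(\log4\beta^2-\beta\lambda)$. Adding $\frac d{ds}\big(2\pi\beta(1-\beta)\lambda\big)$ gives the tame term of (5.1).

*Irregular points.* Here $\eta=2\operatorname{Re}(\dot\zeta'/\zeta')-2\dot\theta\cot\theta$. By (4.2) and (2.5),
$$\langle\varphi_w\eta\rangle=2\frac{\zeta''}{\zeta'}\operatorname{Re}\frac{\dot\zeta'}{\zeta'}+\zeta'\big(\dot\zeta-\overline{\dot\zeta}\big).$$
Insert $z\zeta'\sim-\sum at_az^{-a}+i\ell+\sum c_az^a$. This gives
$$[\,z\langle\varphi_w\eta\rangle\,]_0=-r(1+r)\dot\lambda+\sum_a(c_a\dot t_a-t_a\dot c_a)-2\ell\dot\vartheta.$$
Together with the derivative of the irregular term in Definition 4.1, the contribution is $-4\pi\operatorname{Re}\sum c_a\dot t_a-4\pi\vartheta\dot\ell$.

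This proves (5.1), and hence (i). Since $\mathsf R$ and $\log\mathsf H_j$ are real-analytic, so are $S$ and $\mathscr S$.

(ii) Since $\mu=v_{\bar w}$, formula (2.6) gives
$$\mathscr Q(\delta)=\iint TV_{\bar w}-\pi\sum_j[\,zT\langle v-\delta w_j\rangle\,]_0.$$
At a tame point the bracket equals $\frac12h\,\delta\lambda=\frac12\delta\log\mathsf H_j$, by (3.4).

At an irregular point, every monomial in the mean of the last term of (3.5) contains a positive power of $\bar z$. So the bracket equals
$$-\operatorname{Res}\Big(\frac T{\hat\zeta'}\big(\delta\hat\zeta+2i\,\delta\vartheta\big)\Big)=\frac{1-r^2}2\,\delta\lambda+\frac12\sum_a(c_a\delta t_a-t_a\delta c_a)-\ell\,\delta\vartheta,$$
where we used $\operatorname{Sch}(\hat\zeta)=(1-r^2)/(2z^2)+O(1/z)$. Comparing with (i) and Definition 4.1, we find
$$\delta\mathscr S-2\mathscr Q(\delta)=\pi\sum_{j,a}\bar t_{j,a}\,\delta\bar c_{j,a}.$$
Lemma 3.4 gives $\delta\bar c_a=\frac1{2\pi}\langle\delta,\partial_{t_a}\rangle_{\rm WP}$, which completes the proof. ∎

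**Theorem 2.** The following identities hold on $\mathfrak R$.

(i) $\bar\partial\partial S=-2i\,\omega_{\rm WP}$. Thus the WP metric is Kähler with potential $-S$ (on a slice to the Möbius orbits if $g\le1$).

(ii) $\pi\,\bar\partial\partial\log\mathsf H_j=-2i\,\omega_j$ at every tame or irregular point.

(iii) $\bar\partial\partial\mathscr S=-2i\big(\omega_{\rm WP}-\sum_j\omega_j\big)$.

*Proof.* Part (i) follows from Theorem 1(i) and Lemma 3.4.

For (ii), first suppose that $p_j$ is not a cusp. At a tame point, (5.1) gives $\mathcal E_jS=\pi h\lambda+\text{const}$. At an irregular point it gives
$$\mathcal E_jS=-2\pi\Big(\operatorname{Re}\sum_at_ac_a+\ell\vartheta\Big),$$
and $\lambda$ is pluriharmonic there. In both cases $\pi\log\mathsf H_j-\mathcal E_jS$ is pluriharmonic.

The flow of $\mathcal E_j$ acts biholomorphically on $b$. By (i), $\bar\partial\partial(\mathcal E_jS)$ is therefore $-2i$ times the derivative of $\omega_{\rm WP}$ along this flow.

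The flow fixes $\Sigma$, the points $w_j$, and hence $\mathcal H$. It preserves the pairing (3.1), because $Z$ is invariant under scaling. So only the Petersson product on $\mathcal H$ changes, with derivative
$$\lim_{\epsilon\to0}\iint\chi_\epsilon\,q\,\bar q_*\,\mathcal E_j(u^2)=-\lim_{\epsilon\to0}\iint\chi_\epsilon\,q\,\bar q_*\,E_ju^2.$$
Passing to the dual form reverses the sign and gives exactly (3.7).

If $p_j$ is a cusp, apply this for $h_j<1$ and let $h_j\to1$. The left side of (ii) converges because $\lambda$ is analytic in $(b,h)$. The right side converges by dominated convergence, since by (2.3) the integrand is uniformly $O(|z|^{-1})$ at $p_j$, and it is dominated at the other points as in Lemma 3.1.

Part (iii) follows from (i) and (ii). ∎

For Fuchsian solutions $\mathsf t=0$. By Remark 3.3, Theorems 1(ii) and 2(iii) then become (1.1).

**Example.** Take $g=0$ and one point of rank $5/2$. With the pole at $x=\infty$, the linear equation can be normalized to $y''=(x^3+tx+\mathsf c)y$. For $z=1/x$ we have $t_{1/2}=2t$ and $c_{1/2}=-\mathsf c$. On every branch $\mathsf c(t,\bar t)$ for which the five asymptotic values lie on a circle, the theorems give
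$$\frac{\partial S}{\partial t}=4\pi\mathsf c,\qquad\frac{\partial\mathsf c}{\partial\bar t}=-\frac\pi4\Big(\iint_{\mathbb C}u^2\,d^2x\Big)^{-1}<0.$$

### 5.2 The Kähler Form of Crowned Surfaces

Assume now that there are no tame points. Given a family of crowned solutions, choose an ideal triangulation of the crowned surface. Choose horocycles at the spikes so that the truncated lengths of the boundary geodesics are constant. This is possible because the $\ell_j$ are fixed. Let $l_e$ be half the truncated length of an edge $e$, that is, the logarithm of its lambda length.

**Theorem 3.** On crowned solutions, $\omega_{\rm WP}$ is given by Penner's expression [18]:
$$\omega_{\rm WP}=\sum_{\rm triangles}\big(dl_1\wedge dl_2+dl_2\wedge dl_3+dl_3\wedge dl_1\big),$$
where the sides of each triangle are numbered clockwise.

*Proof.* Call the right side $\Pi$. On the universal cover let $\mathbf y=(y_1,y_2)^{\mathsf T}$ be a pair of solutions with $f=y_1/y_2$ and $u=\operatorname{Im}(y_1\bar y_2)$. Put $Y=(\mathbf y,\mathbf y')$, normalized by $\det Y=-1$. Set $P=\bar\delta Y\,Y^{-1}$, and define $P_*$ from $\delta_*$ in the same way.

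The matrix $P$ is holomorphic, and $P'\mathbf x=\frac12q_\delta\det(\mathbf y,\mathbf x)\,\mathbf y$. Hence $\operatorname{tr}(P'\overline{P_*'})=q_\delta\,\overline{q_{\delta_*}}\,u^2$, and
$$\int_X\operatorname{tr}(dP\wedge d\bar P_*)=-\omega_{\rm WP}(\delta_*,\bar\delta).\tag{5.3}$$

We evaluate the left side face by face, the faces being the triangles and the attached half-planes. Represent each horocycle by a vector $\pm\mathbf a\in\mathbb R^2$, so that $l_{ab}=\log|\det(\mathbf a,\mathbf b)|$. For a face $F$, let $P_F$ be the traceless matrix with
$$\bar\delta\mathbf a-P_F\mathbf a=\tau^F_a\,\mathbf a\qquad\text{at each vertex }a\text{ of }F.$$
Then $\bar\delta l_{ab}=\tau_a^F+\tau_b^F$ for each side. For a triangle, $P_F$ is unique. For a half-plane we take both $\tau$'s to be zero, which is possible since its edge has constant length. The matrices $P$ and $P_F$ obey the same transformation law under monodromy. So $\operatorname{tr}((P-P_F)\,d\bar P_*)$ is a well-defined primitive on $F$.

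Let $H$ be a half-plane. In the basis of its two vertex vectors, the components of $\mathbf y$ are constant multiples of $\tilde\zeta'^{-1/2}e^{\pm\tilde\zeta/2}$, where $\tilde\zeta=\pm\zeta+\text{const}$. This holds on a sector containing the end of $H$ and both adjacent spikes. With $G=\operatorname{diag}(e^{\tilde\zeta/2},e^{-\tilde\zeta/2})$, differentiation gives
$$G^{-1}(P-P_H)G=\tfrac12\bar\delta\tilde\zeta\,\operatorname{diag}(1,-1)+o(1),\qquad G^{-1}P'G=O(|z|^{-1/2}),\tag{5.4}$$
and $\bar\delta\tilde\zeta$ has a limit at the puncture. The conjugate estimates hold with the same $G$, because $G^{-1}\bar G$ is diagonal and unitary.

If a constant matrix $N$ preserves the line of an adjacent spike, then $G^{-1}NG$ tends to the diagonal part of $N$ in that spike. This applies to $P_F-P_H$ for every face $F$ meeting the spike. So all the primitives are $O(|z|^{-1/2})$, and small circles around the punctures contribute nothing.

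Now let $e$ run from $a$ to $b$, with $F$ on its left and $F'$ on its right. It contributes $\int_e\operatorname{tr}(N\,d\bar P_*)$, where $N=P_{F'}-P_F$. The vectors $\mathbf a,\mathbf b$ are eigenvectors of $N$, with eigenvalues $n_a=\tau_a^F-\tau_a^{F'}$ and $n_b=-n_a$. By (5.4), the limit of $\operatorname{tr}(N\bar P_*)$ at $a$ is
$$2n_a\Big(\frac{\det(\delta_*\mathbf a,\mathbf b)}{\det(\mathbf a,\mathbf b)}+s_a\Big),$$
where $s_a$ depends only on the spike. The edge therefore contributes $-2n_a\,\delta_*l_e-2n_as_a+2n_bs_b$.

At each spike the terms containing $s_a$ telescope from one half-plane to the other, so they cancel. Writing $2n_a=n_a-n_b$ and regrouping by triangles, the rest becomes
$$\sum_F\sum_{a\to b}(\tau_b^F-\tau_a^F)\,\delta_*l_{ab}=\sum_F\sum_{a\to b}\bar\delta(l_{bc}-l_{ca})\,\delta_*l_{ab}=-\Pi(\delta_*,\bar\delta),$$
where $a\to b$ runs counterclockwise over the sides of $F=abc$. By (5.3), the $(1,1)$-part of $\Pi$ is $\omega_{\rm WP}$.

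The same computation with $P_*$ in place of $\bar P_*$ gives $\Pi(\bar\delta_*,\bar\delta)=0$, because $dP\wedge dP_*=0$. Since $\Pi$ is real, it has type $(1,1)$. ∎

**Corollary 5.1.** Consider the Teichmüller space of crowned surfaces without cusps or cone points, with the alternating sum of side lengths fixed for each crown with an even number of spikes. It has a mapping class group invariant complex structure for which Penner's form is Kähler, with local potential $-S$. This includes the spaces of ideal polygons.

*Proof.* The space has real dimension $2d$ [17]. The crowned solutions, or a slice of them if $g\le1$, map to it smoothly once a marking is chosen locally. By Theorem 3, Penner's form pulls back to a nondegenerate form, so this map is a local diffeomorphism. Its local inverses cover the space by Proposition 2.4. Two of them differ by a change of Schottky uniformization and of representatives, which acts holomorphically on $b$. The construction does not depend on the marking. ∎

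## 6. Discussion and Open Questions

Theorems 1 and 2 hold on all of $\mathfrak R$. They cover the Fuchsian solutions of [1], the crowned solutions, and solutions with additional zero curves. For irregular points we have shown that $\mathfrak R\to\mathfrak S$ is a local isomorphism. We have not shown that the crowned solutions cover all of $\mathfrak S$, and no argument above needs this.

The forms $\omega_j$ are closed by Theorem 2, but we have not determined their sign away from the Fuchsian sheet. We also took $\ell$ real, although reality of the monodromy allows it an integer imaginary part. Finally, the combination in Theorem 2(iii) is a Quillen curvature in the orbifold case [5]. It would be interesting to find a determinant with this curvature when irregular points are present.

## Appendix A. Asymptotics Near the Singular Points

We prove Lemma 2.2 and the facts used in Proposition 3.2. The exponents may be complex here, close to the given real values.

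### A.1 Tame Points

The equation $y''+\frac12Ty=0$ has Frobenius solutions $z^{(1\pm\beta)/2}g_{\pm\beta}(z)$ with $g_{\pm\beta}(0)=1$. Put $x=z(g_\beta/g_{-\beta})^{1/\beta}$. This function is holomorphic and even in $\beta$, so it is holomorphic in $h$, including at $h=1$. A basis of solutions is $(x/x')^{1/2}x^{\pm\beta/2}$, or $(x/x')^{1/2}(1,\log x)$ if $\beta=0$.

For real $\beta$, the single-valued Hermitian forms in these solutions are
$$|x/x'|\,(A|x|^\beta+B|x|^{-\beta}),\qquad\text{respectively}\qquad|x/x'|\,(A+B\log|x|).$$
Equation (2.2) forces $AB=-1/(4\beta^2)$, respectively $B=\pm1$. This is (2.3). The value of $u$ at one nearby point determines $\lambda$ analytically, also across $h=1$.

### A.2 Irregular Points

We use the following classical result [21]; see also [16, §5]. On the universal cover of the punctured disc, let $d_\nu$ be the consecutive directions in which $t_rz^{-r}$ is real. They are spaced by $\pi/r$. Of the formal solutions $\hat\zeta'^{-1/2}e^{\pm\hat\zeta/2}$, take the one that decays along $d_\nu$. There is a unique solution $y_\nu$ asymptotic to it in $|\arg z-d_\nu|<3\pi/(2r)$. This solution is holomorphic in parameters, and the expansion is locally uniform in them on closed subsectors. By Cauchy's estimates the expansion may be differentiated.

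Let $U_\nu$ be the sector $d_\nu-\frac\pi{4r}<\arg z<d_{\nu+1}+\frac\pi{4r}$. On it write
$$u=A|y_\nu|^2+B|y_{\nu+1}|^2+\operatorname{Im}(Cy_\nu\bar y_{\nu+1}).\tag{A.1}$$
The first two terms grow exponentially along $d_{\nu+1}$ and $d_\nu$ respectively, while the third tends to zero. So $u$ is bounded exactly when $A=B=0$. Equivalently, the asymptotic values of $f$ along these two directions are real.

In that case (2.2) gives $|C|=1$. The function $\zeta_\nu=\pm\log(y_\nu/y_{\nu+1})$ satisfies $\zeta_\nu\sim\hat\zeta$ and $y_\nu y_{\nu+1}=1/\zeta_\nu'$. Hence
$$u=\frac{\sin(\operatorname{Im}\zeta_\nu+\vartheta_\nu)}{|\zeta_\nu'|},$$
with $\vartheta_\nu$ real and determined by $\arg C$.

On $U_\nu\cap U_{\nu+1}$, the function $\operatorname{Im}\zeta_\nu$ takes every value modulo $2\pi$ arbitrarily near the puncture. So $\vartheta_\nu\equiv\vartheta_{\nu+1}$ modulo $2\pi$. The same comparison after a full turn gives $\operatorname{Im}\ell\in\mathbb Z$ if $r\in\mathbb Z$, and $\vartheta\in\frac\pi2+\pi\mathbb Z$ otherwise. This completes the proof of Lemma 2.2.

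### A.3 Real Monodromy to First Order

The trace of the local monodromy at a tame point is $\pm2\cos(\pi\sqrt{1-h})$. It has a real, nonzero derivative for $0<h\le1$. Together with A.2, this shows that real monodromy data force nearby exponents to be real.

Now take a curve $(T^s,f^s)$ through a solution, with $b$ and the real parts of the exponents fixed. Suppose that its monodromy data are real to first order. Then $\dot u$ is single-valued, and the trace shows that $\dot h=0$. At a tame point, the derivative of the Hermitian form is therefore invariant under the local monodromy. By A.1, $\dot u$ is a derivative of (2.3).

At an irregular point, $A,B=O(s^2)$ in (A.1), and hence $|C|=1+O(s^2)$. So $\dot u$ is the derivative of the sine formula in each sector. Comparing the coefficients of $\cos\theta/|\zeta'|$ on overlaps gives $\dot\vartheta_\nu=\dot\vartheta_{\nu+1}$. After a full turn it gives $\operatorname{Im}\dot\ell=0$, or $\dot\vartheta=0$ if $r\notin\mathbb Z$. Thus the variation is admissible.
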